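\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
{\theorembodyfont{\rmfamily} \newtheorem{remark}{Remark}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\fbox{}\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\LA}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\vf}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\Hspt}{\mathring H}
\newcommand{\Cspt}{\mathring C}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
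\renewcommand{\geq}{\geqslant}

\title{A short proof of the criterion for the functional dissipativity of the Lam\'e operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract.} Cialdea and Maz'ya characterized the strict functional dissipativity of the two-dimensional Lam\'e operator with $L^\infty$ coefficients, under a smallness condition in BMO. We derive both halves of their criterion from one algebraic identity. The necessity takes a single sequence of test functions. The sufficiency follows by integrating the identity and applying the classical BMO estimate for Jacobians. Three of the six original conditions on the weight are not needed. A separate example shows that the criterion, which concerns real displacements, does not extend to complex ones.

\section{Introduction}

The displacement $u$ of an isotropic inhomogeneous elastic body occupying a domain $\Om\subset\R^2$ is governed by the Lam\'e operator
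\begin{equation}\label{eq:E}
Eu=\nabla\cdot\big(\la(x)\,\dive u\, I+\mu(x)\,(\nabla u+(\nabla u)^T)\big).
\end{equation}
We assume that $\la$ and $\mu$ are real functions in $L^\infty(\Om)$ and that
$$
m=\min\Big\{\essinf_{\Om}\mu,\ \essinf_{\Om}(\la+2\mu)\Big\}>0 .
$$
The energy density of $E$ is given by the symmetric bilinear form
$$
q(X,Y)=\la\,\tr X\,\tr Y+\mu\,\tr\big((X+X^T)Y\big)
$$
on $2\times2$ matrices.

Estimates of solutions in Orlicz spaces are obtained by testing $Eu$ against $\vf(|u|)\,u$, where $\vf$ is a positive weight. This leads to the notion of functional dissipativity, due to Cialdea and Maz'ya \cite{CM2021,CM}. To a field $u:\Om\to\R^2$ we associate
\begin{equation}\label{eq:vw}
v=\sqrt{\vf(|u|)}\,u,\qquad w=\vf(|u|)\,u,
\end{equation}
with $v=w=0$ where $u=0$. We call $u$ \emph{admissible} if $u$ and $w$ belong to $[\Hspt^1(\Om)]^2$. The operator $E$ is \emph{strictly $L^\Phi$-dissipative} if, for some $\kappa>0$ and all admissible $u$,
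\begin{equation}\label{eq:def}
\int_\Om q(\nabla u,\nabla w)\,dx\geq\kappa\int_\Om|\nabla v|^2dx .
\end{equation}
Here $\Phi(s)=\int_0^s\sigma\vf(\sigma)\,d\sigma$, so that $\vf(s)=s^{p-2}$ corresponds to $L^p$.

For constant coefficients and power weights the sharp range of $p$ was found in \cite{CM2006}, and a more direct proof was given in \cite{CM2013}. Dindo\v s, Li and Pipher \cite{DLP} studied the related $p$-ellipticity for variable coefficients. The general result is the main theorem of \cite{CM}, Theorem~6 there. It states that, if the BMO seminorm of $\mu^2(\la+3\mu)^{-1}$ is small enough, then $E$ is strictly $L^\Phi$-dissipative if and only if
\begin{equation}\label{eq:crit}
\LA_\infty^2<1-\esssup_{x\in\Om}\left(\frac{\la+\mu}{\la+3\mu}\right)^2,
\quad\text{where}\quad
\LA_\infty=\sup_{s>0}\left|\frac{s\vf'(s)}{s\vf'(s)+2\vf(s)}\right| .
\end{equation}

The proof in \cite{CM}, the only one we know in this generality, passes through a theory of general systems. Inequality \eqref{eq:def} is first shown to be equivalent to an inequality for arbitrary $v$, by a regularization and a duality argument. The necessity of \eqref{eq:crit} then requires four further limits (a logarithmic cut-off, a large amplitude, a high frequency and the freezing of the coefficients) and a minimization over directions. Strictness is handled in both halves by perturbing $E$ with a multiple of the Laplacian.

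We give a proof in which these steps are replaced by three observations.
\begin{itemize}
\item The field $v$ is a Lipschitz function of $u+w$. This settles its regularity without any distinction of cases.
\item Up to a multiple of $\det\nabla v$, the integrand $q(\nabla u,\nabla w)$ is a combination of four squares. Two of the squares and the determinant vanish on an explicit matrix of rank one. So the identity that proves the sufficiency also exhibits the extremal direction for the necessity.
\item One oscillation around a fixed admissible field realizes this direction, even for measurable coefficients.
\end{itemize}
Apart from basic facts on Sobolev spaces, the only result we quote is the BMO estimate for Jacobians, which \cite{CM} also quotes. It plays no part in the necessity, and for constant coefficients it reduces to $\int\det\nabla v\,dx=0$.

Several ingredients come from earlier work. The substitution $v$, the frame attached to $v/|v|$ and the multiple of the Jacobian to be split off are those of \cite{CM2006,CM}. The use of the BMO estimate is from \cite{CM}. Thus the algebra behind our sufficiency proof is a compact form of theirs. Sawtooth test functions are a classical way to derive Legendre--Hadamard conditions, and they appear in \cite{DLP} as the last of several limits. Taking $u+w$ as the independent variable is Minty's parametrization of a monotone graph \cite{minty}.

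Displacements are real in this criterion. This is stated explicitly in \cite[Section~3]{CM2006}. In \cite{CM} the general definitions allow complex values, but the computations for the Lam\'e operator in Section~5 are made with real fields. We show that the restriction cannot be removed.

Section \ref{sec:prelim} fixes the class of weights and Section \ref{sec:id} contains the identity. The criterion is proved in Sections \ref{sec:nec} and \ref{sec:suf}. Section \ref{sec:complex}, which is not part of the proof, gives the complex counterexample.

\section{Preliminaries}\label{sec:prelim}

We write $\Hspt^1(\Om)$ for the closure of $\Cspt^\infty(\Om)$ in $H^1(\Om)$, where $\Cspt^\infty(\Om)$ consists of the smooth functions with compact support. The entries of $\nabla u$ are $(\nabla u)_{jh}=\partial_hu_j$, and $|X|$ is the Euclidean norm of the matrix $X$. We put
$$
k=\frac{\la+\mu}{\la+3\mu},\qquad f=\frac{\mu^2}{\la+3\mu},\qquad
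\delta=1-\esssup_\Om k^2-\LA_\infty^2 .
$$
Then $|k|<1$, $f$ is bounded, and \eqref{eq:crit} means that $\delta>0$.

The positive weight $\vf$ is subject only to the following conditions:
\begin{enumerate}
\item[(i)] $\vf\in C^1((0,+\infty))$;
\item[(ii)] $(s\vf(s))'>0$ for $s>0$;
\item[(iii)] $s\vf(s)\to0$ as $s\to0^+$.
\end{enumerate}

The function $t=s\sqrt{\vf(s)}$ is the geometric mean of $s$ and $s\vf(s)$. Hence it has a positive derivative and maps $(0,+\infty)$ onto itself. Define
$$
\Th(t)=\frac1{\sqrt{\vf(s)}},\qquad
\LA(t)=\frac{t\,\Th'(t)}{\Th(t)}=-\frac{s\vf'(s)}{s\vf'(s)+2\vf(s)},
$$
so that $\LA_\infty=\sup_{t>0}|\LA(t)|$. Relations \eqref{eq:vw} become
\begin{equation}\label{eq:uw}
u=\Th(|v|)\,v,\qquad w=\Th(|v|)^{-1}v .
\end{equation}
Let $P_y$ be the orthogonal projection onto the line spanned by $y\in\R^2\setminus\{0\}$. The derivatives of the two maps $y\mapsto\Th(|y|)^{\pm1}y$ are
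\begin{equation}\label{eq:der}
\Th(|y|)^{\pm1}\big(I\pm\LA(|y|)P_y\big).
\end{equation}

\begin{lemma}\label{le:v}
If $\LA_\infty<1$ and $u$ is admissible, then $v\in[\Hspt^1(\Om)]^2$.
\end{lemma}
\begin{proof}
We have $u+w=T(v)$, where $T(y)=(\Th(|y|)+\Th(|y|)^{-1})\,y$ and $T(0)=0$. The map $T$ preserves rays, and $|T(y)|=s+s\vf(s)$ increases from $0$ to $+\infty$ with $|y|=s\sqrt{\vf(s)}$. So $T$ is a homeomorphism of $\R^2$. By \eqref{eq:der}, for $y\neq0$ the matrix $T'(y)$ is symmetric and
$$
T'(y)\geq(\Th+\Th^{-1})(1-\LA_\infty)\,I\geq2(1-\LA_\infty)\,I .
$$
Therefore $T^{-1}$ is Lipschitz. Composition with a Lipschitz map fixing the origin preserves $[\Hspt^1(\Om)]^2$, and $v=T^{-1}(u+w)$.
\end{proof}

Finally, we state the Jacobian estimate. There is an absolute constant $C_0$ such that, for all $g\in BMO(\R^2)$ and $v\in[\Cspt^\infty(\R^2)]^2$,
\begin{equation}\label{eq:jac}
4\left|\int g\,\det\nabla v\,dx\right|\leq C_0\,\|g\|_{BMO}\int|\nabla v|^2dx .
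\end{equation}
This is the theorem of Coifman, Lions, Meyer and Semmes \cite[Theorem~II.1]{CLMS} combined with the duality between the Hardy space and BMO \cite{FS}. In \cite{CM} it is quoted from \cite[Lemma~4.9]{MV}. By $\|f\|_{BMO}$ we mean the infimum of the seminorms of the extensions of $f$ to $\R^2$. Since $f$ is bounded, \eqref{eq:jac} with $g=f$ extends by density to all $v\in[\Hspt^1(\Om)]^2$.

\section{An identity for the Lam\'e form}\label{sec:id}

For $y\neq0$ consider the quadratic form
$$
S_y(X)=q(X,X)-\LA^2(|y|)\,q(P_yX,P_yX),
$$
which depends on $x$ through $\la$ and $\mu$. Suppose that $u,v,w\in[H^1(\Om)]^2$ are related by \eqref{eq:uw}. Almost everywhere on the set where $v=0$, the three gradients vanish. Almost everywhere else, the chain rule (applied on lines parallel to the axes) and \eqref{eq:der} give
$$
\nabla u=\Th\,(I+\LA P_v)\nabla v,\qquad
\nabla w=\Th^{-1}(I-\LA P_v)\nabla v .
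$$
As $q$ is symmetric, the mixed terms cancel and
\begin{equation}\label{eq:qS}
q(\nabla u,\nabla w)=S_v(\nabla v).
\end{equation}

\begin{lemma}\label{le:id}
Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ represent $X$ in an orthonormal basis whose first vector is $y/|y|$, and let $\LA=\LA(|y|)$. Then
\begin{equation}\label{eq:id}
\begin{aligned}
S_y(X)+4f\det X={}&(\la+2\mu)\big[(d+ka)^2+(1-k^2-\LA^2)\,a^2\big]\\
&+\mu\big[(c+kb)^2+(1-k^2-\LA^2)\,b^2\big].
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The form $q$ and the determinant do not depend on the orthonormal basis, and $P_yX$ is obtained by setting $c=d=0$. Thus
\begin{gather*}
q(X,X)=(\la+2\mu)(a^2+d^2)+2\la\,ad+\mu(b+c)^2,\\
q(P_yX,P_yX)=(\la+2\mu)a^2+\mu b^2 .
\end{gather*}
The coefficients of $a^2,b^2,c^2,d^2$ on the two sides of \eqref{eq:id} visibly agree. Those of $ad$ and $bc$ agree because $\la+2f=(\la+2\mu)k$ and $\mu-2f=\mu k$.
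\end{proof}

\section{A necessary condition}\label{sec:nec}

No assumption on $\|f\|_{BMO}$ is made in this section.

\begin{theorem}\label{th:nec}
If \eqref{eq:def} holds for all admissible $u$ with a constant $\kappa\geq0$, then
$$
\delta\geq 2\kappa\,/\,\|\la+3\mu\|_{L^\infty(\Om)} .
$$
\end{theorem}
\begin{proof}
Fix $t>0$ and a disc $B$ with $\overline B\subset\Om$, and let $e_1=(1,0)$. Choose $0\leq\chi\in\Cspt^\infty(\Om)$ equal to $t\Th(t)+t+t/\Th(t)$ on $B$. Let $u_0,v_0,w_0$ be the nonnegative multiples of $e_1$ determined by \eqref{eq:uw} and by
$$
|u_0|+|v_0|+|w_0|=\chi .
$$
The three moduli are increasing functions of $\chi$ whose sum is $\chi$, so each is a $1$-Lipschitz function of $\chi$. Hence $u_0,v_0,w_0$ are Lipschitz with compact support, and $v_0=te_1$ on $B$.

Let $\sigma(\tau)=\dist(\tau,\mathbb Z)$, so that $\sigma'=\pm1$ almost everywhere. Given $\eta\in[\Cspt^\infty(B)]^2$, put
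$$
v_n(x)=v_0(x)+n^{-1}\sigma\big(n^2(x_1+x_2)\big)\,\eta(x),
$$
and define $u_n,w_n$ by \eqref{eq:uw}. Uniformly on $B$, up to a null set,
$$
v_n\to te_1,\qquad n^{-1}\nabla v_n=\pm X_\eta+O(n^{-2}),\qquad
X_\eta=\begin{pmatrix}\eta_1&\eta_1\\ \eta_2&\eta_2\end{pmatrix}.
$$
For large $n$ the field $v_n$ stays away from zero on $B$. So $u_n$ and $w_n$ are Lipschitz with compact support, and $u_n$ is admissible.

Insert $u_n$ in \eqref{eq:def}, use \eqref{eq:qS}, divide by $n^2$ and let $n\to\infty$. The integrals over $\Om\setminus B$ do not depend on $n$, so they disappear in the limit. The coefficients of $S_y$ are continuous at $y=te_1$, uniformly in $x$. We obtain
$$
\int_BS_{te_1}(X_\eta)\,dx\geq\kappa\int_B|X_\eta|^2dx .
$$

By density this holds for all $\eta\in[L^2(B)]^2$. Take $\eta=(1,-k(x))$ on a measurable set $A\subset B$ and $\eta=0$ elsewhere. On $A$ we have $a=b=1$ and $c=d=-k$, so that $\det X_\eta=d+ka=c+kb=0$. Identity \eqref{eq:id} gives
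$$
\int_A(\la+3\mu)\big(1-k^2-\LA^2(t)\big)\,dx\geq2\kappa\,|A| .
$$
Since $A$ and $B$ are arbitrary, $1-k^2-\LA^2(t)\geq2\kappa/\|\la+3\mu\|_{L^\infty(\Om)}$ almost everywhere in $\Om$. Take the essential infimum in $x$ and then the infimum in $t$.
\end{proof}

\section{A sufficient condition and the criterion}\label{sec:suf}

\begin{theorem}\label{th:suf}
If $\delta>0$, then \eqref{eq:def} holds for all admissible $u$ with
$$
\kappa=\frac{m\delta}2-C_0\|f\|_{BMO}.
$$
\end{theorem}
\begin{proof}
Since $\delta>0$, we have $\LA_\infty<1$, and $v\in[\Hspt^1(\Om)]^2$ by Lemma \ref{le:v}. Each bracket in \eqref{eq:id} is a quadratic form in two variables with matrix
$$
\begin{pmatrix}1-\LA^2&k\\k&1\end{pmatrix}.
$$
Its determinant is at least $\delta$ and its trace lies in $(0,2]$, so both eigenvalues are at least $\delta/2$. By \eqref{eq:qS} and \eqref{eq:id},
$$
q(\nabla u,\nabla w)\geq\frac{m\delta}2\,|\nabla v|^2-4f\det\nabla v
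$$
almost everywhere in $\Om$. Integrate and apply \eqref{eq:jac}.
\end{proof}

Theorems \ref{th:nec} and \ref{th:suf} together are the criterion of Cialdea and Maz'ya.

\begin{theorem}\label{th:main}
Let $\vf$ satisfy {\rm(i)--(iii)}. If the operator \eqref{eq:E} is strictly $L^\Phi$-dissipative, then \eqref{eq:crit} holds. Conversely, if \eqref{eq:crit} holds and
\begin{equation}\label{eq:small}
\left\|\frac{\mu^2}{\la+3\mu}\right\|_{BMO}<\frac{m\delta}{2C_0},
\end{equation}
then the operator \eqref{eq:E} is strictly $L^\Phi$-dissipative.
\end{theorem}

\begin{remark}
With the same constant $C_0$, the smallness required in the proof of \cite[Theorem~5]{CM} implies $\|f\|_{BMO}<m\delta/(4C_0)$. So \eqref{eq:small} covers every case treated there. Theorem \ref{th:nec} with $\kappa=0$ is the necessary condition for non-strict dissipativity, \cite[Theorem~3]{CM}.
\end{remark}

\begin{remark}
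Our conditions (i)--(iii) follow from the first three conditions on $\vf$ in \cite{CM}. The other three prescribe a power behaviour at the origin, the monotonicity of $\vf$ at infinity and the monotonicity of $|s\vf'(s)/\vf(s)|$. We did not use them. The last one is needed in \cite{CM} because the test functions there have large amplitude and detect only $\lim_{t\to\infty}\LA(t)$, whereas ours detect each value $\LA(t)$.
\end{remark}

\section{Complex displacements}\label{sec:complex}

For $\C^2$-valued fields the left-hand side of \eqref{eq:def} is replaced by
$$
\mathcal D(u)=\Re\int_\Om q(\nabla u,\overline{\nabla w})\,dx ,
$$
where $q$ is extended bilinearly. Condition \eqref{eq:crit} remains necessary, because real fields are still allowed. It is no longer sufficient, even when $\|f\|_{BMO}=0$.

\begin{theorem}\label{th:complex}
Let $\la$ and $\mu$ be constant, with $\la+\mu\neq0$. There exist $p>2$ such that $\vf(s)=s^{p-2}$ satisfies \eqref{eq:crit}, and an admissible $\C^2$-valued field $u$ with $\mathcal D(u)<0$.
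\end{theorem}
\begin{proof}
Here $0<|k|<1$ and $\LA^2=(1-2/p)^2$ is constant. Translations and dilations of the plane do not change $\mathcal D$, so it suffices to find a field with compact support in $\R^2$. With $Y=|v|^{-1}v\otimes\nabla|v|$, the computation leading to \eqref{eq:qS} gives
$$
\Re q(\nabla u,\overline{\nabla w})=q(\nabla v,\overline{\nabla v})-\LA^2q(Y,\overline Y).
$$
For any complex matrix $X$,
$$
q(X,\overline X)=(\la+2\mu)|\tr X|^2+\mu|X_{21}-X_{12}|^2-4\mu(\det\Re X+\det\Im X).
$$
The last term vanishes for $X=Y$ and has zero integral for $X=\nabla v$.

Let $r,\vartheta$ be polar coordinates, with unit vectors $e_r,e_\vartheta$. For real functions $F,G$ of $\tau=\log r$ put
$$
v=e^{i\vartheta}\big((F+G)\,e_r+i(F-G)\,e_\vartheta\big),\qquad \ro=\sqrt{F^2+G^2}.
$$
Denoting $d/d\tau$ by a dot, we have $Y=(r\ro)^{-1}\dot\ro\;v\otimes e_r$ and
$$
r\dive v=e^{i\vartheta}(\dot F+\dot G+2G),\qquad
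r\curl v=ie^{i\vartheta}(\dot F-\dot G-2G).
$$
Since $2(\la+2\mu)=(\la+3\mu)(1+k)$ and $2\mu=(\la+3\mu)(1-k)$, it follows that $\mathcal D(u)=2\pi(\la+3\mu)J(\LA^2)$, where
$$
J(L)=\int_{\{\ro>0\}}\Big[(\dot G+2G+k\dot F)^2+(1-k^2)\dot F^2
-L\,\dot\ro^2\Big(1+\frac{2kFG}{\ro^2}\Big)\Big]d\tau .
$$

Take $0\leq g\in\Cspt^\infty((-1,0))$, not identically zero, and let $h(\tau)=g(\tau)+2\int_0^\tau g$. Let $\beta(z)=e^{-z/(1-z)}$ for $0\leq z<1$ and $\beta(z)=0$ for $z\geq1$. For small $\ep>0$ and large $R$ set
$$
G=\ep kg,\qquad
F(\tau)=\begin{cases}1-\ep h(\tau),&\tau\leq0,\\ \beta(\tau/R),&\tau>0.\end{cases}
$$
Outside the support of $G$ we have $v=F\,(1,i)$. In particular $v$ is a nonzero constant near the origin. All positive powers of $\beta$ are Lipschitz, so $u=|v|^{2/p-1}v$ is admissible for every $p>1$.

We evaluate $J(1-k^2)$. The half-line $\tau<-1$ contributes nothing, and the half-line $\tau>0$ contributes $k^2\int_0^\infty\dot F^2d\tau=O(1/R)$. On $(-1,0)$ we have $\dot G+2G+k\dot F=0$ and
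$$
\dot\ro=-\ep\dot h+\ep^2k^2g\dot g+O(\ep^3),\qquad
2kFG\ro^{-2}=2\ep k^2g+O(\ep^2).
$$
As $\dot h=\dot g+2g$, the integrand there equals $-4\ep^3k^2(1-k^2)\,g^2(\dot g+2g)+O(\ep^4)$. Hence
$$
J(1-k^2)=-8\ep^3k^2(1-k^2)\int g^3d\tau+O(\ep^4)+O(1/R).
$$
Fix $\ep$ and then $R$ so that this is negative. By continuity $J(L)<0$ for some $L\in(0,1-k^2)$. It remains to choose $p>2$ with $(1-2/p)^2=L$.
\end{proof}

\end{document}
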